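\documentclass{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title[Densities of Banach spaces with overcomplete sets]
{Overcomplete sets in smooth Banach spaces have cardinality at most $\omega_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset $D$ of a Banach space $X$ is overcomplete if $|D|=\dens(X)$ and no hyperplane contains $|D|$ elements of $D$. We prove in ZFC that an Asplund or G\^ateaux smooth space with an overcomplete set has density at most $\omega_2$, however large the continuum is, and that every nonseparable Asplund or G\^ateaux smooth space is a union of $\omega_2$ hyperplanes. Chang's conjecture lowers both bounds to $\omega_1$.

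For an arbitrary Banach space with an overcomplete set we show that the density is at most $2^{\omega_1}$, and that it is at most $\omega_1$ under GCH or PFA. So there is no ZFC example of singular density. We also answer a question of Russo and Somaglia on density $\omega_\omega$, and questions of Koszmider on the size of the dual, on subspaces, and on spaces $C(K)$ for $K$ scattered or an ordinal interval.
\end{abstract}

\maketitle

\section{Introduction}

Banach spaces are real and infinite dimensional, $\dens(X)$ is the norm density of $X$, and subsets of $X^*$ carry the weak$^*$ topology. Further terminology is explained in Section \ref{terminology}.

\begin{definition}[\cite{russo}]
A subset $D$ of a Banach space $X$ is overcomplete if $|D|=\dens(X)$ and all subsets of $D$ of cardinality $|D|$ are linearly dense in $X$.
\end{definition}

The first problem raised at the end of Koszmider's paper \cite{over} is to find the possible cardinalities of overcomplete sets. In particular he asks whether they can exceed $\omega_1$ and whether they can be singular. The closest earlier results are the following.
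\begin{itemize}
\item Overcomplete sets exist in separable spaces (\cite{klee}), in WLD spaces of density $\omega_1$ and in $C([0,\omega_1])$ (\cite{over}), and under {\sf CH} in all spaces whose dual has density $\omega_1$ (\cite{russo}).
\item There are none if $\cf(\dens(X))>\cc$, or if $\dens(X)>\omega_1$ and $X$ has a fundamental biorthogonal system (\cite{russo}).
\item When $\cf(\dens(X))>\omega_1$, there are none in spaces containing $\ell_1(\omega_1)$, in nonreflexive Grothendieck spaces or in $C(K)$ for $K$ scattered (\cite{over}). Under {\sf PFA} there are none in any space of such a density (\cite{hyperplanes}).
\end{itemize}
The results on this list which apply to all Banach spaces restrict only the cofinality of the density. They give no upper bound on the density, even under {\sf GCH}.

Our main result gives a bound which does not depend on cardinal arithmetic. A compact space $K$ is \emph{fragmentable} if there is a metric on $K$ in which every nonempty subset of $K$ has nonempty relatively open subsets of arbitrarily small diameter. We write $w(K)$ for the weight of $K$.

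\begin{theorem}\label{main}
Suppose that a Banach space $X$ admits an overcomplete set and that $K\subseteq X^*$ is compact, fragmentable and nonmetrizable. Then
$$w(K)=\cf(\dens(X))\leq\omega_2.$$
In particular, $\dens(X)\leq\omega_2$ if $X$ is Asplund, or has an equivalent G\^ateaux smooth norm, or is the space of continuous functions on a fragmentable compact space.
\end{theorem}

The theorem on biorthogonal systems from \cite{russo} does not cover these spaces: consistently, an Asplund space of density $\omega_2$ may have no uncountable biorthogonal system (\cite{brech}). Our second bound needs no geometric hypothesis.

\begin{theorem}\label{main-arithmetic}
If a Banach space of density $\kappa$ admits an overcomplete set, then either $\kappa\leq\cc$, or $\cf(\kappa)=\omega_1$ and $\kappa<2^{\omega_1}$.
\end{theorem}

So under {\sf CH} no space of density $\omega_\omega$ admits an overcomplete set, which answers Problem 1.2 (ii) of \cite{russo}. We also prove the following in {\sf ZFC}.
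\begin{itemize}
\item Every nonseparable Banach space with fragmentable dual ball is a union of $\omega_2$ hyperplanes (Corollary \ref{cover}). The general bound in \cite{hyperplanes} is $\cc$.
\item If $K$ is compact and scattered and $|K|>\omega_1$, then $C(K)$ has no overcomplete set (Corollary \ref{scattered}).
\item $C([0,\xi])$ has an overcomplete set for all infinite $\xi<\omega_2$ (Theorem \ref{ordinals}).
\item A nonreflexive Grothendieck space has no overcomplete set, except possibly when its density $\kappa$ satisfies $\omega_1=\cf(\kappa)<\kappa\leq\cc$ (Theorem \ref{groth}).
\end{itemize}
Our consistency results are these.
\begin{itemize}
\item (Chang's conjecture) In Theorem \ref{main} and in the covering result, $\omega_2$ can be replaced by $\omega_1$ (Theorem \ref{chang}).
\item ({\sf GCH} or {\sf PFA}) Every overcomplete set in every Banach space has cardinality at most $\omega_1$ (Theorem \ref{gch}).
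\item ({\sf CH}) There is a space of density $\omega_1$ with an overcomplete set whose dual has density $2^\cc$. It has a closed subspace of density $\omega_1$ with no overcomplete set (Theorem \ref{lex}).
\end{itemize}

This settles five questions from Section 7 of \cite{over}: the two on the density of the dual, the one on scattered spaces, the one on ordinals and, under {\sf CH}, the one on subspaces. We do not obtain a complete {\sf ZFC} description of the possible densities. The cases not treated here are listed in Section \ref{final}.

Section 2 contains preliminaries and Section 3 the positive results. Theorem \ref{main} is proved in Section 4, and its idea is as follows. We find functionals $f_t$, for $t<\omega_2$, outside a compact set $L\subseteq K$ such that on any $\omega_1$ vectors almost every $f_t$ agrees with an element of $L$. Fragmentability selects such an element, and the selection stabilizes along increasing $\omega_1$-sequences of sets of vectors. If $X$ were not covered by $\omega_2$ hyperplanes, one further vector would always change the selections for all $t$ at once, so they could not stabilize. Comparing $\omega_1$ objects on $\omega_2$ coordinates is an old device which goes back to Sierpi\'nski. Similar obstructions occur for chains modulo finite sets, in {\sf ZFC} (\cite{shelah}) and under Chang's conjecture (\cite{chains}). Section 5 contains the proof of Theorem \ref{main-arithmetic}, and Section 6 the consistency results.

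\section{Preliminaries}

\subsection{Notation and terminology}\label{terminology}

Compact spaces are Hausdorff. A compact line is a linearly ordered set which is compact in its order topology. We identify $C(K)^*$ with the signed Radon measures on $K$. A hyperplane is the kernel of a nonzero bounded functional. For $A\subseteq X^*$ we put $A_\perp=\bigcap_{f\in A}\ker(f)$. A Banach space $X$ is Grothendieck if weak$^*$ convergent sequences in $X^*$ converge weakly. A topological space has tightness at most $\nu$ if each point in the closure of a set lies in the closure of a subset of cardinality at most $\nu$.

For set theory we refer to \cite{jech}. Recall that the Proper Forcing Axiom {\sf PFA} implies $\cc=2^{\omega_1}=\omega_2$. Chang's conjecture says that for any countably many finitary functions on $\omega_2$ there is an uncountable $M\subseteq\omega_2$ which is closed under them and has countable intersection with $\omega_1$.

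\subsection{Some previous results}

\begin{theorem}\label{known}
Let $X$ be a Banach space.
\begin{enumerate}
\item $B_{X^*}$ is fragmentable if $X$ is Asplund {\rm(\cite{np})}, if $X$ has an equivalent G\^ateaux smooth norm {\rm(\cite{rib2})}, or if $X=C(K)$ with $K$ fragmentable {\rm(\cite{rib1})}.
\item If $X$ admits an overcomplete set, then $\cf(\dens(X))\leq\cc$ {\rm(\cite{russo})}, and under {\sf PFA} even $\cf(\dens(X))\leq\omega_1$ {\rm(\cite{hyperplanes})}.
\item If $X$ is Grothendieck and nonreflexive, then $X^*$ contains an isomorphic copy of $L_1(\{0,1\}^{\omega_1})$ {\rm(\cite{haydon})}.
\end{enumerate}
\end{theorem}

The next statement is the main theorem of \cite{js}, combined with Arhangel'skii's description of tightness by free sequences.

\begin{theorem}[\cite{js}]\label{js}
If the tightness of a compact space exceeds an infinite cardinal $\nu$, then the space contains a convergent sequence of distinct points of length $\nu^+$.
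\end{theorem}

\subsection{General facts}

For a regular uncountable cardinal $\lambda$, a \emph{$\lambda$-chain} in $X$ is an increasing sequence $(X_\alpha)_{\alpha<\lambda}$ of proper closed subspaces whose union is $X$. Parts (1) and (2) of the following lemma are used in \cite{russo} and \cite{over} respectively.

\begin{lemma}\label{basic}
Let $D$ be overcomplete in $X$ and let $\kappa=|D|$.
\begin{enumerate}
\item $X$ is not a union of fewer than $\cf(\kappa)$ hyperplanes.
\item No two linearly independent functionals are both constant on one subset of $D$ of cardinality $\kappa$.
\item If $X$ has a $\lambda$-chain, then $\lambda=\cf(\kappa)$.
\item If $\kappa$ is singular, $\Phi\subseteq X^*\setminus\{0\}$ and $|\Phi|<\kappa$, then there is $A\subseteq D$ with $|A|\leq\cf(\kappa)$ on which no element of $\Phi$ vanishes identically.
\end{enumerate}
\end{lemma}
\begin{proof}
Every proper closed subspace contains fewer than $\kappa$ elements of $D$. This gives (1). It also gives (2), since a nontrivial linear combination of the two functionals would vanish on the subset.

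(3) By (1) we have $\lambda\geq\cf(\kappa)$. Suppose that $\lambda>\cf(\kappa)$. If $\kappa$ is regular, then $D$ lies in a single $X_\alpha$, which is impossible. So let $\kappa$ be singular. The cardinals $|D\cap X_\alpha|<\kappa$ are nondecreasing in $\alpha$ and $\lambda$ is regular, so they are bounded by an infinite cardinal $\rho<\kappa$. The union of a chain of sets of cardinality at most $\rho$ has cardinality at most $\rho^+$. Hence $|D|\leq\rho^+<\kappa$, a contradiction.

(4) Let $(\kappa_i)_{i<\cf(\kappa)}$ be cardinals cofinal in $\kappa$. Let $E_i$ be the union of those sets $D\cap\ker(\phi)$, for $\phi\in\Phi$, which have cardinality at most $\kappa_i$. Then $|E_i|<\kappa$. Form $A$ by choosing one element from each $D\setminus E_i$.
\end{proof}

\begin{lemma}\label{weight}
Let $K\subseteq X^*$ be compact and nonmetrizable. Then $w(K)\leq\dens(X)$. If $w(K)$ is regular, then $X$ has a $w(K)$-chain.
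\end{lemma}
\begin{proof}
Let $R:X\to C(K)$ be the evaluation operator and let $Y$ be the closure of its range. A dense subset of $Y$ separates the points of $K$, and $\dens(C(K))=w(K)$. So $w(K)=\dens(Y)\leq\dens(X)$. Suppose that $w(K)$ is regular and enumerate a dense subset of $Y$ in order type $w(K)$. The closed linear spans of its proper initial segments form a $w(K)$-chain in $Y$, and their preimages under $R$ form one in $X$.
\end{proof}

\section{Positive results}

The first construction uses Klee's power series \cite{klee} and coherent injections, as in \cite{over}. We apply them to discontinuous functions, which are continuous on all countable closed sets.

\begin{theorem}\label{ordinals}
$C([0,\xi])$ admits an overcomplete set for every infinite $\xi<\omega_2$.
\end{theorem}
\begin{proof}
By \cite{klee} we may assume that $K=[0,\xi]$ has cardinality $\omega_1$. Write $K$ as the union of a continuous increasing sequence $(M_\alpha)_{\alpha<\omega_1}$ of countable sets such that $\xi\in M_0$, and each $M_\alpha$ contains the predecessor of each of its successor ordinals and a cofinal subset of each of its elements of cofinality $\omega$.

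For $p\in M_0$ put $J_p=(p,\xi]$. For $p\in M_{\alpha+1}\setminus M_\alpha$ let $p^*$ be the least element of $M_\alpha$ above $p$, and put $J_p=(p,p^*)$. Then $\cf(p^*)=\omega_1$ and $J_p\cap M_\alpha=\emptyset$. Let $(I_\beta)_{\beta<\omega_1}$ list without repetitions the set $K$, the sets $J_p$, and the singletons of the points of cofinality $\omega_1$. This family has three properties.
\begin{enumerate}
\item Each point lies in only countably many $I_\beta$. Indeed, $J_p$ meets $M_\alpha$ only if $p\in M_\alpha$.
\item Each $I_\beta$ is relatively clopen in every countable subset of $K$. Indeed, the intervals $(p,q]$ are clopen, and points of cofinality $\omega_1$ are isolated in countable sets.
\item A measure $\mu$ which vanishes on every $I_\beta$ is zero. Indeed, the decomposition $(p,\xi]=J_p\cup\{p^*\}\cup(p^*,\xi]$ and induction on $\alpha$ give $\mu((p,\xi])=0$ for all $p\in M_\alpha$. The functions $1_{(p,\xi]}$ together with $1_K$ are linearly dense.
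\end{enumerate}

Fix injections $e_\alpha:\alpha\to\N$, for $\alpha<\omega_1$, any two of which differ at only finitely many points of their common domain (see \cite[Section 3]{over}). Fix also distinct $r_\alpha\in(0,1/2)$. The closure of $M_\alpha$ is countable, so by (2) and the Tietze theorem there is $d_\alpha\in C(K)$ which agrees on it with
$$\sum_{\beta<\alpha}r_\alpha^{e_\alpha(\beta)}1_{I_\beta}.$$

Let $\mu\neq0$ be a measure on $K$. As $K$ is scattered, $\mu$ is concentrated on a countable set. By (1) there is $\gamma<\omega_1$ such that $\mu$ is concentrated on $M_\gamma$ and $\mu(I_\beta)=0$ for $\beta\geq\gamma$. For $\alpha\geq\gamma$ we have
$$\mu(d_\alpha)=\sum_{\beta<\gamma}\mu(I_\beta)\,r_\alpha^{e_\alpha(\beta)}.$$
There are only countably many functions $e_\alpha|\gamma$. By (3), each of them determines a nonzero power series with bounded coefficients, which has finitely many zeros in $(0,1/2)$. So $\mu(d_\alpha)=0$ for only countably many $\alpha$. As $C(K)$ has density $\omega_1$, the set $\{d_\alpha:\alpha<\omega_1\}$ is overcomplete.
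\end{proof}

The {\sf CH} construction of \cite{russo} deals with one functional at a time. In the next proof each step deals with a compact set of functionals, which allows the dual to be large.

\begin{theorem}\label{lines}
{\rm({\sf CH})} If $K$ is a zero-dimensional compact line of weight $\omega_1$, then $C(K)$ admits an overcomplete set.
\end{theorem}
\begin{proof}
There are $\omega_1$ clopen intervals in $K$, and the linear span $S$ of their characteristic functions is dense in $C(K)$. If a measure $\nu$ vanishes on points, then the function $x\mapsto\nu(\{y:y\leq x\})$ is continuous and determines $\nu$ on $S$. So there are at most $|C(K)|=\omega_1$ such measures.

Call a set of measures a \emph{pattern} if it has the form
$$P=\Big\{\nu+\sum_{n\in I}a_n\delta_{x_n}: x_n\in F_n\text{ for all }n\in I\Big\}.$$
Here $\nu$ vanishes on points, $I\subseteq\N$, the $a_n$ are nonzero and absolutely summable, and either $\nu\neq0$ or $I\neq\emptyset$. The $F_n$ are pairwise disjoint nonempty intervals, each of which is an intersection of countably many clopen intervals.

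There are at most $\omega_1$ patterns. Each is compact, being a continuous image of $\prod_{n\in I}F_n$, and none contains $0$. Every nonzero measure belongs to a pattern, because its countably many atoms are separated by countably many clopen initial segments.

We claim that for each pattern $P$ the set
$$G_P=\{g\in C(K):\mu(g)\neq0\text{ for all }\mu\in P\}$$
is open and dense. It is open because $P$ is bounded and compact. Each function in $S$ is constant on the pieces of a finite partition of $K$ into intervals. So it is constant on all but finitely many $F_n$, and it takes only finitely many values on $P$. Now let $g\in S$. By compactness there is a finite dimensional subspace $E\subseteq S$ containing $g$ on which no element of $P$ vanishes identically. The elements of $P$ have only finitely many restrictions to $E$. Hence $G_P\cap E$ is dense in $E$, and the claim follows.

Enumerate the patterns as $(P_\beta)_{\beta<\omega_1}$ and use the Baire theorem to choose distinct $d_\alpha\in\bigcap_{\beta\leq\alpha}G_{P_\beta}$ for $\alpha<\omega_1$. Each nonzero measure annihilates only countably many $d_\alpha$.
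\end{proof}

\section{Negative results}

In this section we prove Theorem \ref{main}. Let $K$ be a fragmentable compact space. For each $n\geq1$ we can remove nonempty relatively open sets of diameter less than $1/n$ one after another, taking intersections at limit stages. This gives a continuous, strictly decreasing transfinite sequence $(K^n_\iota)$ of closed sets which begins with $K$ and ends with $\emptyset$, and in which every difference $K^n_\iota\setminus K^n_{\iota+1}$ has diameter less than $1/n$.

The selection in the next lemma is the usual one associated with such partitions (for the partitions see \cite{rib1}). What matters for us is its behaviour on long decreasing sequences.

\begin{lemma}\label{selector}
Let $K$ be a fragmentable compact space. One can assign a point $s(H)\in H$ to each nonempty closed $H\subseteq K$ so that the following holds. If $\tau$ is a regular uncountable cardinal and $(H_\alpha)_{\alpha<\tau}$ is a decreasing sequence of nonempty closed sets, then $s(H_\alpha)$ is eventually constant.
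\end{lemma}
\begin{proof}
Let $H$ be nonempty and closed. By compactness there is a largest ordinal $\iota_n(H)$ such that the set
$$T_n(H)=H\cap K^n_{\iota_n(H)}$$
is nonempty. This set is closed and has diameter less than $1/n$. If $\emptyset\neq H'\subseteq H$ is closed, then $\iota_n(H')\leq\iota_n(H)$, and in the case of equality $T_n(H')\subseteq T_n(H)$.

Put $H^0=H$ and $H^n=T_n(H^{n-1})$. The intersection of the sets $H^n$ is nonempty by compactness and has diameter zero. Let $s(H)$ be its only point.

Given $(H_\alpha)_{\alpha<\tau}$, we find by induction ordinals $\alpha_n<\tau$ such that the sets $H^n_\alpha$ decrease for $\alpha\geq\alpha_n$. Put $\alpha_0=0$. For $\alpha\geq\alpha_{n-1}$ the ordinals $\iota_n(H^{n-1}_\alpha)$ are nonincreasing, so they are constant from some $\alpha_n\geq\alpha_{n-1}$ on. This $\alpha_n$ is as required. Now let $\beta=\sup_n\alpha_n<\tau$. For $\alpha\geq\beta$ we have $s(H_\alpha)\in\bigcap_nH^n_\beta=\{s(H_\beta)\}$.
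\end{proof}

The following lemma is a form of the known fact that the weight of a fragmentable compact space equals its hereditary Lindel\"of degree.

\begin{lemma}\label{open}
Let $\nu$ be an infinite cardinal. A fragmentable compact space $K$ with $w(K)>\nu$ has a strictly increasing sequence of open sets of length $\nu^+$.
\end{lemma}
\begin{proof}
Suppose not. Then there are at most $\nu$ sets $K^n_\iota$. Also every family of open sets has a subfamily of cardinality at most $\nu$ with the same union. So each $K\setminus K^n_\iota$ is the union of the cozero sets of at most $\nu$ continuous functions. If two points have distance greater than $1/n$, then some $K^n_\iota$ contains exactly one of them. Hence at most $\nu$ continuous functions separate the points of $K$, and $w(K)\leq\nu$.
\end{proof}

\begin{lemma}\label{imitate}
Let $\nu$ be an infinite cardinal and let $K\subseteq X^*$ be compact and fragmentable with $w(K)>\nu$. There are a closed set $L\subseteq K$, points $f_t\in K\setminus L$ for $t<\nu^+$, and ordinals $b(F)<\nu^+$ for finite $F\subseteq X$, with the following property. If $A\subseteq X$, $t<\nu^+$ and $t\geq b(F)$ for all finite $F\subseteq A$, then the closed set
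$$H(A,t)=\{h\in L: h(x)=f_t(x)\text{ for all }x\in A\}$$
is nonempty.
\end{lemma}
\begin{proof}
Take open sets $(U_t)_{t<\nu^+}$ as in Lemma \ref{open}. Choose $f_t\in U_{t+1}\setminus U_t$ and put $L=K\setminus\bigcup_tU_t$. For finite $F\subseteq X$ and $n\geq1$ the set
$$V_{F,n}=\bigcup_{h\in L}\{f\in K:|f(x)-h(x)|<1/n\text{ for all }x\in F\}$$
is open and contains $L$. Its complement in $K$ is compact, so it lies in a single $U_t$. As $\nu^+$ has uncountable cofinality, there is $b(F)<\nu^+$ such that $K\setminus V_{F,n}\subseteq U_{b(F)}$ for all $n$.

If $t\geq b(F)$, then $f_t\in V_{F,n}$ for all $n$, and so $H(F,t)\neq\emptyset$ by the compactness of $L$. Finally, $H(A,t)$ is the intersection of the downward directed family of compact sets $H(F,t)$, for finite $F\subseteq A$.
\end{proof}

\begin{proposition}\label{annihilate}
Let $\mu$ be an infinite cardinal. Suppose that $X^*$ contains a fragmentable compact set of weight greater than $\mu^+$. Then there is $\Phi\subseteq X^*\setminus\{0\}$ with $|\Phi|\leq\mu^{++}$ such that every subset of $X$ of cardinality at most $\mu$ lies in the kernel of an element of $\Phi$.
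\end{proposition}
\begin{proof}
Take $s$ from Lemma \ref{selector}, and take $L$, $f_t$ and $b$ from Lemma \ref{imitate} with $\nu=\mu^+$. Suppose that there is no such $\Phi$. We construct an increasing sequence $(A_\alpha)_{\alpha<\mu^+}$ of subsets of $X$ of cardinality at most $\mu$. Start with $A_0=\emptyset$ and take unions at limit stages. Given $A_\alpha$, put
$$\Phi_\alpha=\{f_t-s(H(A_\alpha,t)): t<\mu^{++},\ H(A_\alpha,t)\neq\emptyset\}.$$
These functionals are nonzero because $f_t\notin L$. By our assumption there is $A_{\alpha+1}\supseteq A_\alpha$ of cardinality at most $\mu$ on which no element of $\Phi_\alpha$ vanishes identically. This means that
\begin{equation}\label{move}
s(H(A_\alpha,t))\notin H(A_{\alpha+1},t)\quad\text{whenever }H(A_\alpha,t)\neq\emptyset.
\end{equation}

The set $A=\bigcup_{\alpha<\mu^+}A_\alpha$ has at most $\mu^+$ finite subsets. So there is $t<\mu^{++}$ with $t\geq b(F)$ for all of them. For this $t$ the sets $H(A_\alpha,t)$, for $\alpha<\mu^+$, are nonempty and decreasing. By Lemma \ref{selector} the points $s(H(A_\alpha,t))$ are eventually constant, which contradicts (\ref{move}).
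\end{proof}

\begin{corollary}\label{cover}
If $X^*$ contains a nonmetrizable fragmentable compact set, then $X$ is a union of at most $\omega_2$ hyperplanes.
\end{corollary}
\begin{proof}
If the set has weight $\omega_1$, then $X$ has an $\omega_1$-chain by Lemma \ref{weight}. Otherwise apply Proposition \ref{annihilate} with $\mu=\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\kappa=\dens(X)$ and $\mu=\cf(\kappa)$. Corollary \ref{cover} and Lemma \ref{basic} (1) give $\mu\leq\omega_2$.

Next we show that $w(K)\leq\mu^+$. If $\kappa$ is regular, then $w(K)\leq\kappa=\mu$ by Lemma \ref{weight}. If $\kappa$ is singular, then $\mu^{++}<\kappa$. In this case Lemma \ref{basic} (4) says that the conclusion of Proposition \ref{annihilate} fails, so again $w(K)\leq\mu^+$.

Thus $w(K)$ is one of $\omega_1,\omega_2,\omega_3$, and so it is regular. Lemmas \ref{weight} and \ref{basic} (3) now give $w(K)=\mu$. For the last assertion take $K=B_{X^*}$, whose weight is $\dens(X)$, and use Theorem \ref{known} (1).
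\end{proof}

\begin{corollary}\label{operators}
Suppose that $X$ admits an overcomplete set and that $Y$ is Asplund or G\^ateaux smooth. Then the range of every bounded operator $T:X\to Y$ has density at most $\omega_2$. The range is separable unless $\cf(\dens(X))\in\{\omega_1,\omega_2\}$.
\end{corollary}
\begin{proof}
Both hypotheses on $Y$ pass to closed subspaces, so we may assume that the range is dense and nonseparable. Then $T^*$ embeds $B_{Y^*}$ homeomorphically into $X^*$, and Theorem \ref{main} applies.
\end{proof}

\begin{corollary}\label{scattered}
If a compact space $K$ has a closed scattered subspace of cardinality greater than $\omega_1$, then $C(K)$ does not admit an overcomplete set.
\end{corollary}
\begin{proof}
Let $F$ be such a subspace. It is fragmented by the discrete metric, it has weight $|F|$, and it is homeomorphic to $\{\delta_x:x\in F\}$. If $C(K)$ had an overcomplete set, Theorem \ref{main} would give $\cf(\dens(C(K)))=\omega_2$.

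This case is excluded by an argument from \cite{over}. Continuous functions take only countably many values on $F$. So $C(K)$ is covered by the kernels of the functionals $\delta_x-\delta_y$, where $x\neq y$ range over a fixed subset of $F$ of cardinality $\omega_1$. This contradicts Lemma \ref{basic} (1).
\end{proof}

\section{Negative results involving the size of the continuum}

The next lemma is a linear version of arguments on the weights of closed subspaces of compact spaces from \cite{js} and \cite{juhasz}.

\begin{lemma}\label{dichotomy}
Let $\nu$ be an infinite cardinal. If $\dens(X)>2^\nu$, then $X$ has a $\nu^+$-chain or a $(2^\nu)^+$-chain.
\end{lemma}
\begin{proof}
Suppose first that the tightness of $B_{X^*}$ exceeds $\nu$. By Theorem \ref{js} there are functionals $g_\beta\neq g$, for $\beta<\nu^+$, which converge to $g$. As $\nu^+$ has uncountable cofinality, for every $x\in X$ we have $g_\beta(x)=g(x)$ for all large $\beta$. So the subspaces $\bigcap_{\beta\geq\alpha}\ker(g_\beta-g)$ form a $\nu^+$-chain.

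Now suppose that the tightness is at most $\nu$. For $A\subseteq X^*$ let $W(A)$ be the weak$^*$ closed linear span of $A$. Then
$$W(A)=\bigcup\{W(B):B\subseteq A,\ |B|\leq\nu\}.$$
Indeed, the union is a linear subspace whose intersection with $B_{X^*}$ is closed by the tightness assumption. So it is closed by the Krein--\v Smulian theorem.

If $B\subseteq X^*$ and $|B|\leq\nu$, then $X/B_\perp$ injects into $\R^B$. Fix a set $Z_B\subseteq X$ of cardinality at most $2^\nu$ which meets every coset of $B_\perp$. No nonzero element of $W(B)$ vanishes on $Z_B$. Put
$$Z(A)=\bigcup\{Z_B:B\subseteq A,\ |B|\leq\nu\}.$$
Then no nonzero element of $W(A)$ vanishes on $Z(A)$, and $|Z(A)|\leq2^\nu$ whenever $|A|\leq2^\nu$.

Let $\theta=(2^\nu)^+$. As $\dens(X)\geq\theta$, we can choose recursively nonzero functionals $g_\alpha$, for $\alpha<\theta$, such that $g_\alpha$ vanishes on $Z(A_\alpha)$, where $A_\alpha=\{g_\beta:\beta<\alpha\}$. Put $A=\{g_\beta:\beta<\theta\}$, and let $X_\alpha$ be the closed linear span of $Z(A_\alpha)\cup A_\perp$. These subspaces increase, and $X_\alpha\subseteq\ker(g_\alpha)$.

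Their union is closed because $\cf(\theta)>\omega$, and it contains $Z(A)$ because $\cf(\theta)>\nu$. A functional which vanishes on the union vanishes on $A_\perp$, so it belongs to $W(A)$. It also vanishes on $Z(A)$, so it is zero. Hence $(X_\alpha)_{\alpha<\theta}$ is a $\theta$-chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-arithmetic}]
Suppose that $\kappa>\cc$. By Lemma \ref{dichotomy} with $\nu=\omega$ and Lemma \ref{basic} (3), the cofinality of $\kappa$ is $\omega_1$ or $\cc^+$. Theorem \ref{known} (2) excludes the second value. If $\kappa>2^{\omega_1}$, the same lemmas with $\nu=\omega_1$ give $\cf(\kappa)\geq\omega_2$, a contradiction. Finally $\kappa\neq2^{\omega_1}$, because $\cf(2^{\omega_1})>\omega_1$.
\end{proof}

For spaces $C(K)$ of density $\omega_1$, and for densities of cofinality greater than $\omega_1$, the next theorem is proved in \cite{over}. We combine the idea of prescribing the values of a functional, taken from that paper, with a transfinite sequence of convex blocks in the manner of \cite{hj} and \cite{haydon}.

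\begin{theorem}\label{groth}
If a nonreflexive Grothendieck space $X$ of density $\kappa$ admits an overcomplete set, then $\omega_1=\cf(\kappa)<\kappa\leq\cc$. In particular, there is no such space of regular density, and there is none at all if $\cc<\omega_{\omega_1}$.
\end{theorem}
\begin{proof}
By Theorem \ref{known} (3) and Khintchine's inequality, $X^*$ contains a copy of $\ell_2(\omega_1)$. The ball of this copy is weakly compact, so it is weak$^*$ compact of weight $\omega_1$. Lemmas \ref{weight} and \ref{basic} (3) give $\cf(\kappa)=\omega_1$.

Suppose that $\kappa=\omega_1$ or $\kappa>\cc$. In the first case put $\kappa_\alpha=1$ for $\alpha<\omega_1$. In the second case let $(\kappa_\alpha)_{\alpha<\omega_1}$ be an increasing sequence of regular cardinals above $\cc$ with supremum $\kappa$. We claim that for every overcomplete set $D$ and every $g\in X^*$ there is $f\in X^*\setminus\R g$ which is constant on $\kappa$ elements of $D$. Two applications of the claim contradict Lemma \ref{basic} (2).

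As $X^*$ is nonreflexive, it contains a decreasing sequence $(C_n)_{n\in\N}$ of nonempty, bounded, norm closed convex sets with empty intersection. After a translation, the weak$^*$ closure $C$ of $C_0$ is disjoint from $\R g$. If $g_n\in C_n$ for all $n$, then $(g_n)$ does not converge weakly, so it does not converge weak$^*$. Hence the vectors $x$ for which $(g_n(x))$ converges form a proper closed subspace.

For $\alpha<\omega_1$ we construct functionals $g^\alpha_n\in C_n$, rationals $r_\alpha$ and pairwise disjoint sets $D_\alpha\subseteq D$ with $|D_\alpha|=\kappa_\alpha$, so that
\begin{equation}\label{blocks}
\text{if $\beta<\alpha$, then $g^\alpha_n$ is constantly $r_\beta$ on $D_\beta$ for all large $n$.}
\end{equation}
Choose $g^0_n\in C_n$ arbitrarily. Given $(g^\alpha_n)_n$, there are $\kappa$ elements $d$ of $D\setminus\bigcup_{\beta<\alpha}D_\beta$ for which the sequence $(g^\alpha_n(d))_n$ diverges. There are only $\cc$ sequences of reals, so some set $D_\alpha$ of $\kappa_\alpha$ such elements gives one and the same sequence. Let $r_\alpha$ be a rational strictly between its lower and upper limits. Let $g^{\alpha+1}_n$ be a convex combination of two functionals $g^\alpha_m$ with $m\geq n$ which takes the value $r_\alpha$ on $D_\alpha$. This preserves (\ref{blocks}).

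At a limit $\alpha$ take an increasing sequence $(\alpha_k)$ cofinal in $\alpha$ and write $\alpha=\{\beta_j:j\in\N\}$. Put $g^\alpha_k=g^{\alpha_k}_n$, where $n\geq k$ is so large that this functional equals $r_{\beta_j}$ on $D_{\beta_j}$ whenever $j\leq k$ and $\beta_j<\alpha_k$.

By (\ref{blocks}) and compactness there is $f\in C$ which equals $r_\alpha$ on $D_\alpha$ for every $\alpha<\omega_1$. Uncountably many $r_\alpha$ coincide, and the union of the corresponding sets $D_\alpha$ has cardinality $\kappa$. This proves the claim.
\end{proof}

\section{Consistency results}

\begin{theorem}\label{chang}
Assume Chang's conjecture. If $X^*$ contains a nonmetrizable fragmentable compact set, then $X$ is a union of $\omega_1$ hyperplanes. Consequently Theorem \ref{main} holds with $\omega_1$ in place of $\omega_2$.
\end{theorem}
\begin{proof}
Take $s$ from Lemma \ref{selector}, and take $L$, $f_t$ and $b$ from Lemma \ref{imitate} with $\nu=\omega$. Fix injections $e_\alpha:\alpha\to\omega_1$ for $\alpha<\omega_2$. Suppose that $X$ is not a union of $\omega_1$ hyperplanes. We choose vectors $x_\alpha$, for $\alpha<\omega_2$, by recursion. At stage $\alpha$ put
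$$A_{\alpha,i}=\{x_\beta:\beta<\alpha,\ e_\alpha(\beta)<i\}\qquad(i<\omega_1).$$
Choose $x_\alpha$ outside the kernels of all the nonzero functionals $f_t-s(H(A_{\alpha,i},t))$, where $i,t<\omega_1$ and $H(A_{\alpha,i},t)\neq\emptyset$.

By Chang's conjecture there is an uncountable $M\subseteq\omega_2$, with $M\cap\omega_1$ countable, which is closed under the partial functions
$$(\alpha,\beta)\mapsto e_\alpha(\beta),\qquad(\alpha,i)\mapsto e_\alpha^{-1}(i),\qquad(\beta_1,\dots,\beta_k)\mapsto b(\{x_{\beta_1},\dots,x_{\beta_k}\}).$$
We may also require $M$ to contain the natural numbers and to be closed under fixed enumerations of the countable ordinals. Then $\delta=M\cap\omega_1$ is a countable ordinal. For $\alpha\in M$ we have $A_{\alpha,\delta}=\{x_\beta:\beta\in M\cap\alpha\}$, and $b(F)<\delta$ for every finite subset $F$ of this set.

So the sets $H_\alpha=H(A_{\alpha,\delta},\delta)$, for $\alpha\in M$, are nonempty and decreasing. If $\alpha<\alpha'$ are in $M$, then $x_\alpha\in A_{\alpha',\delta}$, and so $s(H_\alpha)\notin H_{\alpha'}$ by the choice of $x_\alpha$. On the first $\omega_1$ elements of $M$ this contradicts Lemma \ref{selector}.

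The last assertion follows from Theorem \ref{main} and Lemma \ref{basic} (1).
\end{proof}

\begin{theorem}\label{gch}
Assume either {\sf PFA}, or {\sf CH} together with $2^{\omega_1}<\omega_{\omega_1}$ (for example {\sf GCH}). Then every Banach space with an overcomplete set has density at most $\omega_1$.
\end{theorem}
\begin{proof}
Under {\sf PFA}, Theorem \ref{main-arithmetic} bounds the density by $\omega_2$, and Theorem \ref{known} (2) excludes $\omega_2$. Under the other hypothesis Theorem \ref{main-arithmetic} suffices, because $\omega_{\omega_1}$ is the least cardinal above $\omega_1$ of cofinality $\omega_1$.
\end{proof}

\begin{theorem}\label{lex}
{\rm({\sf CH})} Let $K=\{0,1\}^{\omega_1}$ and $J=[0,1]^{\omega_1}$ carry the topologies of their lexicographic orders. Then $C(K)$ and $C(J)$ have density $\omega_1$, and
\begin{enumerate}
\item $C(K)$ admits an overcomplete set, although $\dens(C(K)^*)=2^\cc$;
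\item $C(J)$ embeds isometrically into $C(K)$ and admits no overcomplete set.
\end{enumerate}
\end{theorem}
\begin{proof}
Both orders are complete, so $K$ and $J$ are compact lines. The order of $J$ is dense, so its intervals are connected. Neither space is metrizable, as both have cardinality $2^{\omega_1}=2^\cc$.

For a binary sequence $\sigma$ of countable length, the points $\sigma0111\ldots$ and $\sigma1000\ldots$ are consecutive in $K$, so they determine a clopen initial segment. These $\omega_1$ segments separate the points of $K$. Hence $K$ is zero-dimensional of weight $\omega_1$, and Theorem \ref{lines} applies. The Dirac measures show that $\dens(C(K)^*)\geq2^\cc$, while $|C(K)^*|\leq\cc^{\omega_1}=2^\cc$. This proves (1).

Replacing each coordinate by a fixed binary expansion gives a strictly increasing map $e:J\to K$. The map $\pi(k)=\sup\{x\in J:e(x)\leq k\}$ is nondecreasing and satisfies $\pi(e(x))=x$. A nondecreasing surjection onto a densely ordered set is continuous. So $C(J)$ embeds isometrically into $C(K)$, and it has density $\omega_1$.

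For $\sigma\in[0,1]^{<\omega_1}$ the set $J_\sigma=\{x\in J:\sigma\subseteq x\}$ is a nondegenerate closed interval. For each $x\in J$ the intervals $J_{x|\beta}$, for $\beta<\omega_1$, decrease to $\{x\}$. By compactness, each continuous function has oscillation less than $1/n$ on one of them, and so it is constant on one of them.

Suppose that $D\subseteq C(J)$ is overcomplete, and fix any $\sigma_0$. We construct an increasing sequence $(\sigma_\alpha)_{\alpha<\omega_1}$, taking unions at limits, together with distinct $d_\alpha\in D$ and rationals $r_\alpha$ such that $d_\alpha$ equals $r_\alpha$ on $J_{\sigma_{\alpha+1}}$. At stage $\alpha$ the set $D\setminus\{d_\beta:\beta<\alpha\}$ is linearly dense, so it has an element $d_\alpha$ which is not constant on $J_{\sigma_\alpha}$. By connectedness, $d_\alpha$ takes a rational value $r_\alpha$ at a point of $J_{\sigma_\alpha}$. Let $\sigma_{\alpha+1}$ be a long enough initial segment of this point.

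If $x\in\bigcap_\alpha J_{\sigma_\alpha}$, then $\delta_x$ is constant on an uncountable set $D'\subseteq D$. Repeat the construction with $D'$ and with a sequence $\sigma_0\not\subseteq x$. We get $y\neq x$ such that $\delta_x$ and $\delta_y$ are both constant on an uncountable subset of $D$. This contradicts Lemma \ref{basic} (2).
\end{proof}

\begin{corollary}
The existence of a Banach space $X$ which admits an overcomplete set and satisfies $\dens(X^*)>\cc$ follows from {\sf CH} and is refuted by {\sf PFA}.
\end{corollary}
\begin{proof}
Under {\sf CH} use Theorem \ref{lex}. Under {\sf PFA} a space $X$ with an overcomplete set has density at most $\omega_1$ by Theorem \ref{gch}, so $|X^*|\leq2^{\omega_1}=\cc$.
\end{proof}

\section{Final remarks and questions}\label{final}

We have been concerned with upper bounds, and we do not address whether the value $\omega_2$ in Theorem \ref{main} can be attained. By Theorems \ref{main-arithmetic} and \ref{chang} this requires the failure of both {\sf CH} and Chang's conjecture.

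Above $\omega_2$, our {\sf ZFC} results leave the densities $\kappa\leq\cc$ and the densities $\kappa<2^{\omega_1}$ of cofinality $\omega_1$. By Corollary \ref{operators}, an example of density $\omega_3$ or $\omega_\omega$ would have no operator with nonseparable range into any Asplund or G\^ateaux smooth space.

\begin{question}
Is it a theorem of {\sf ZFC} that every overcomplete set has cardinality at most $\omega_2$?
\end{question}

For regular cardinalities it would be enough to remove the fragmentability hypothesis from Corollary \ref{cover}.

\begin{question}
Is it a theorem of {\sf ZFC} that every nonseparable Banach space is a union of at most $\omega_2$ hyperplanes?
\end{question}

\end{document}
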